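\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\PG{\mathbf{PG}}
\def\eop{\hspace*{\fill}$\blacksquare$}

\title[On complete caps in $\PG(3,q)$, with $q$ even]{\bf On complete caps in $\PG(3,q)$, with $q$ even: a short proof of Thas's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $m'_2(3,q)$ for the second largest size of a complete cap of $\PG(3,q)$. Thas proved that $m'_2(3,q)<q^2-(\sqrt5-1)q+5$ for all even $q\ge 8$. We give a short proof, in which one count of the tangents meeting a fixed tangent replaces his case analysis. The argument treats all even $q\ge 8$ at once, and it also improves $\sqrt5$ to $2\sqrt2$ in the linear term of the bound.
\end{abstract}

\maketitle

\section{Introduction}

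A set of $k$ points meeting every line in at most two points is called a {\em $k$-arc} when it lies in $\PG(2,q)$ and a {\em $k$-cap} when it lies in $\PG(3,q)$. It is {\em complete} if it is maximal under inclusion. Lines meeting it in one point are {\em tangents}, and lines meeting it in two points are {\em secants}. We write $m_2(3,q)$ and $m'_2(3,q)$ for the largest and the second largest size of a complete cap of $\PG(3,q)$.

Only the following two classical results will be used.

\begin{theorem}[Bose \cite{Bose}, Qvist \cite{Qvist}]
\label{ovoid}
For $q>2$ we have $m_2(3,q)=q^2+1$.
\end{theorem}

\begin{theorem}[Segre \cite{Segre}]
\label{segre}
Let $A$ be a $(q+2-\tau)$-arc of $\PG(2,q)$, $q$ even, with $|A|\ge\tau+2$. Then some homogeneous polynomial of degree $\tau$ in the line coordinates vanishes at every tangent of $A$ and at no secant of $A$.
\end{theorem}

For Theorem \ref{segre} see also \cite[Chapter 10]{Hirschfeld}, or the short derivation from the lemma of tangents in \cite{BL}.

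For even $q\ge8$, Chao \cite{Chao} showed that $m'_2(3,q)\le q^2-q+5$. Thas improved this to the following bound, which is the one recorded for this range of $q$ in the survey \cite{survey}.

\begin{theorem}[Thas \cite{Thas}]
\label{thas}
For $q$ even, $q\ge8$,
\[
m'_2(3,q)<q^2-(\sqrt5-1)q+5.
\]
\end{theorem}

The proof in \cite{Thas} uses a lemma of Chao to divide the plane sections into small and large ones, extends the large ones to $(q+2)$-arcs, and goes through two long case analyses, the first of which yields the intermediate bound $q^2-q+3$. These steps will not be needed here, and the outcome is somewhat stronger.

\begin{theorem}[Main Theorem]
\label{main}
For $q$ even, $q\ge8$,
\begin{equation}
\label{eqmain}
m'_2(3,q)\ \le\ q^2+q+12-\sqrt{8q^2+8q+120}\ <\ q^2-(\sqrt5-1)q+5.
\end{equation}
\end{theorem}

The simplification comes from Lemma \ref{key}. It forces the tangents at a point of a large complete cap into two planes, and it then determines how these planes meet the cap. A divisibility argument finishes the proof. Section \ref{remarks} says which ideas come from earlier work.

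\section{An inequality for the planes through a tangent}

From now on $K$ is a complete $k$-cap of $\PG(3,q)$, $q$ even. Each point of $K$ lies on
\[
t=q^2+q+2-k
\]
tangents. If a plane $\Pi$ meets $K$, then each point of the arc $\Pi\cap K$ lies on
\[
t_\Pi=q+2-|\Pi\cap K|
\]
tangents contained in $\Pi$. The first lemma is known, and we include its proof for completeness.

\begin{lemma}[Hirschfeld and Thas \cite{HT}]
\label{sigma}
A point $Q\notin K$ lies on at most $t$ tangents.
\end{lemma}

{\em Proof}. \quad
Since $K$ is complete, $Q$ lies on a secant $s$. Counting the tangents at one point of $s\cap K$ gives $\sum_{\Pi\supset s}t_\Pi=t$. So it suffices to show that each plane $\Pi\supset s$ contains at most $t_\Pi$ tangents through $Q$.

There are at most $|\Pi\cap K|-2$ such tangents, so we may suppose that $|\Pi\cap K|>t_\Pi+2$. Restrict the polynomial of Theorem \ref{segre} to the pencil of lines of $\Pi$ through $Q$. This gives a binary form of degree $t_\Pi$ which is nonzero at $s$. It therefore vanishes at no more than $t_\Pi$ lines of the pencil, and these include the tangents. \eop

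\begin{lemma}
\label{key}
For every tangent $l$ of $K$,
\begin{equation}
\label{eqkey}
\sum_{\Pi\supset l}(t_\Pi-1)=t-1
\qquad\text{and}\qquad
\sum_{\Pi\supset l}t_\Pi(t_\Pi-1)\ge q(q+1),
\end{equation}
where both sums run over the $q+1$ planes through $l$.
\end{lemma}

{\em Proof}. \quad
Let $l\cap K=\{P\}$. The first sum counts the tangents at $P$ other than $l$.

Now count the tangents, other than $l$, which meet $l\setminus\{P\}$. A plane $\Pi\supset l$ contains $q+1-t_\Pi$ points of $K\setminus\{P\}$, and hence exactly $(q+1-t_\Pi)t_\Pi$ of these tangents. By Lemma \ref{sigma}, each of the $q$ points of $l\setminus\{P\}$ lies on at most $t-1$ of them. Thus
\[
\sum_{\Pi\supset l}(q+1-t_\Pi)t_\Pi\le q(t-1)=\sum_{\Pi\supset l}q(t_\Pi-1).
\]
Subtracting term by term gives $\sum_{\Pi\supset l}\bigl(t_\Pi(t_\Pi-1)-q\bigr)\ge0$, as required. \eop

\section{Main Theorem}

{\em Proof of Theorem \ref{main}}. \quad
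The second inequality in (\ref{eqmain}) holds because $14\sqrt5<32$, so that
\[
8q^2+8q+120-(\sqrt5q+7)^2>3q^2-24q+71=3(q-4)^2+23>0.
\]
Suppose that the first inequality fails, and take $K$ with $k=m'_2(3,q)$. By Theorem \ref{ovoid} we have $k\le q^2$. In terms of $t$, therefore,
\begin{equation}
\label{hyp}
t\ge q+2\qquad\text{and}\qquad (t+10)^2<8q^2+8q+120.
\end{equation}

Let $P$ be any point of $K$. List the planes $\Pi$ through $P$ in nonincreasing order of $t_\Pi$, and let $\alpha,\beta$ be the first two. Put $a=t_\alpha$, $b=t_\beta$ and $m=\alpha\cap\beta$. Then $b\le a\le q+1$.

\medskip
(A) {\bf Every tangent at $P$ lies in $\alpha$ or in $\beta$.}

Suppose that a tangent $l$ at $P$ lies in neither plane. Let $U$ be the set of the other tangents at $P$ which lie in neither plane. As $\alpha\cup\beta$ contains at least $2b-1$ tangents at $P$, we have $|U|\le t-2b$.

A plane $\Pi\supset l$ meets each of $\alpha,\beta$ in a line, so the number $u_\Pi$ of lines of $U$ in $\Pi$ is at least $t_\Pi-3$. Also $1\le t_\Pi\le b$, by the choice of $\beta$. Hence $(t_\Pi-1)(t_\Pi-3)\le(b-1)u_\Pi$. Summing over $\Pi$ and using (\ref{eqkey}), we get
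\[
q(q+1)-3(t-1)\le\sum_{\Pi\supset l}(t_\Pi-1)(t_\Pi-3)\le(b-1)(t-2b)\le\frac{(t-2)^2}{8}.
\]
The last step is $4xy\le(x+y)^2$ with $x=2b-2$ and $y=t-2b$. Rearranging gives $(t+10)^2\ge8q^2+8q+120$, contrary to (\ref{hyp}).

\medskip
(B) {\bf Both $a$ and $b$ belong to $\{q,q+1\}$.}

Since $t\ge q+2$, some tangent $l$ at $P$ is not in $\alpha$, and by (A) it is in $\beta$. Again by (A), each plane $\Pi\ne\beta$ through $l$ contains at most two tangents at $P$, namely $l$ and possibly $\Pi\cap\alpha$. The numbers $t_\Pi-1$ for these planes add up to $t-b$, so (\ref{eqkey}) gives
\begin{equation}
\label{eqb}
q(q+1)\le b(b-1)+2(t-b).
\end{equation}
As $t-b\le a\le q+1$, it follows that $b(b-1)\ge(q+1)(q-2)>(q-1)(q-2)$. Hence $b\ge q$.

\medskip
(C) {\bf Counting plane sections gives a contradiction.}

Steps (A) and (B) apply at every point of $K$, so two cases remain.

\smallskip
(C.1) {\bf At every point of $K$ we have $a=q+1$.}
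At each point $P$, all lines of $\alpha$ through $P$, including $m$, are tangents. Hence $t=q+b$, so $b$ does not depend on $P$, and $k=q^2+2-b$.

A plane $\Pi\neq\alpha,\beta$ through $P$ contains the tangent $\Pi\cap\alpha$. So $t_\Pi=1$ exactly when $\Pi\cap\beta$ is either $m$ or one of the $q+1-b$ secants through $P$ in $\beta$. Thus each point of $K$ lies on exactly $r=q-1+q(q+1-b)$ planes meeting $K$ in $q+1$ points, and the total number of such planes is $kr/(q+1)$. Modulo $q+1$,
\[
kr=\begin{cases}
(q^2-q+1)(q-1)\equiv-6 & \text{if } b=q+1,\\
(q^2-q+2)(2q-1)\equiv-12 & \text{if } b=q.
\end{cases}
\]
So the odd number $q+1\ge9$ divides $12$, which is impossible.

\smallskip
(C.2) {\bf At some point $P$ of $K$ we have $a=q$.}
Then $b=q$, and (\ref{eqb}) gives $t\ge2q=a+b$. By (A), $t=2q$ and $m$ is a secant. So $k=q^2-q+2$ and $\alpha\cap K=\beta\cap K=m\cap K$.

The other $q-1$ planes through $m$ contain no tangent at $P$. They therefore meet $K$ in $(q+2)$-arcs, and these arcs cover $K$. Any plane through $P$ not containing $m$ meets $\alpha$ in a tangent. Hence $P$ lies on exactly $q-1$ planes meeting $K$ in $q+2$ points.

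A point with $a=q+1$ has a tangent in every plane through it, and so lies on no $(q+2)$-arc contained in $K$. As such arcs cover $K$, every point of $K$ has $a=q$, and the count just made holds at every point. The total number of planes meeting $K$ in $q+2$ points is therefore $k(q-1)/(q+2)$. But
\[
k(q-1)=(q^2-q+2)(q-1)\equiv-24\pmod{q+2}.
\]
So $q+2$ divides $24$. Since $q\ge8$, this leaves $q=10$ or $q=22$, and neither is a power of $2$. \eop

\section{Corollaries}

\begin{corollary}
For $q$ even, $q\ge8$, every cap of $\PG(3,q)$ with at least $q^2-(2\sqrt2-1)q+11$ points is contained in a $(q^2+1)$-cap.
\end{corollary}

{\em Proof}. \quad
Extend the cap to a complete cap and apply Theorem \ref{main}, noting that $8q^2+8q+120>(2\sqrt2q+1)^2$. \eop

\begin{corollary}
We have $m'_2(3,8)\le57$, $m'_2(3,16)\le236$ and $m'_2(3,32)\le975$.
\end{corollary}

{\em Proof}. \quad
For these values of $q$, the square root in (\ref{eqmain}) exceeds $26$, $47$ and $92$ respectively. \eop

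\medskip
The corresponding bounds from Theorem \ref{thas} are $59$, $241$ and $989$.

\section{Remarks}
\label{remarks}

Combining Lemma \ref{sigma} with the pencil of planes through a tangent is also the method of \cite{Thas}. There the lemma is applied at selected points of the tangent, namely points which extend a plane section. In Lemma \ref{key} it is summed over the whole tangent, so such points never have to be found. The result is an analogue for lines of Chao's inequality $t(t-1)\ge qx(q+2-x)$ for a plane section of size $x$ \cite{Chao}.

The pair of planes containing all tangents at a point already occurs in \cite{Thas}, and the idea of finishing by divisibility is taken from there. In particular, the conditions $q+1\mid6$ and $q+2\mid24$ appear in cases (C.3) and ($\gamma$.1) of Section 3 of that paper. For $q=4$ the condition $q+2\mid24$ is satisfied, and $q^2-q+2=14$ is indeed the value of $m'_2(3,4)$ \cite{HT}.

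For even $q\ge2048$, Theorem \ref{thas} and a theorem of Storme and Sz\H{o}nyi \cite{SS} together give $m'_2(3,q)<q^2-2q+3\sqrt q+2$; see \cite{Thas}. In that range this is better than (\ref{eqmain}), and the present proof can be used for its first ingredient. Cao and Ou \cite{CaoOu} state the bound $q^2-2q+8$ for even $q\ge128$, but Thas reports an apparent gap in their argument. That bound is neither used nor proved here. The results of \cite{CaoOu} and \cite{Chao} are quoted as they are described in \cite{Thas}.

\begin{thebibliography}{99}

\bibitem{BL}
S. Ball and M. Lavrauw, Planar arcs, {\em J. Combin. Theory Ser. A} 160 (2018), 261--287; arXiv:1705.10940.

\bibitem{Bose}
R. C. Bose, Mathematical theory of the symmetrical factorial design, {\em Sankhy\=a} 8 (1947), 107--166.

\bibitem{CaoOu}
J. M. Cao and L. Ou, Caps in $\PG(n,q)$ with $q$ even and $n\ge3$, {\em Discrete Math.} 326 (2014), 61--65.

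\bibitem{Chao}
J.-M. Chao, On the size of a cap in $\PG(n,q)$ with $q$ even and $n\ge3$, {\em Geom. Dedicata} 74 (1999), 91--94.

\bibitem{Hirschfeld}
J. W. P. Hirschfeld, {\em Projective Geometries over Finite Fields}, Second Edition, Oxford University Press, Oxford, 1998.

\bibitem{HT}
J. W. P. Hirschfeld and J. A. Thas, Linear independence in finite spaces, {\em Geom. Dedicata} 23 (1987), 15--31.

\bibitem{survey}
J. W. P. Hirschfeld and J. A. Thas, Arcs, caps and generalisations in a finite projective space, arXiv:2503.06243 (2025).

\bibitem{Qvist}
B. Qvist, Some remarks concerning curves of the second degree in a finite plane, {\em Ann. Acad. Sci. Fenn. Ser. A} 134 (1952), 27 pp.

\bibitem{Segre}
B. Segre, Introduction to Galois geometries, {\em Atti Accad. Naz. Lincei Mem.} 8 (1967), 133--236.

\bibitem{SS}
L. Storme and T. Sz\H{o}nyi, Caps in $\PG(n,q)$, $q$ even, $n\ge3$, {\em Geom. Dedicata} 45 (1993), 163--169.

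\bibitem{Thas}
J. A. Thas, On $k$-caps in $\PG(n,q)$, with $q$ even and $n\ge3$, {\em Discrete Math.} 341 (2018); arXiv:1702.01097.

\end{thebibliography}

\end{document}
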